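\documentclass[aps,11pt,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\KMS}{K_{\rm MS}}
\newcommand{\sdc}{\sigma_{\rm DC}}
\newcommand{\NN}{{\cal N}}
\newcommand{\VV}{{\cal V}}

\begin{document}
\title{Mazur-Suzuki weight and two-sided bounds on the scattering time in holography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact relations between the Mazur-Suzuki (MS) bound $\KMS$, the DC conductivity and the scattering time $\tau$ in asymptotically $AdS$ Einstein-Maxwell-dilaton theories, in any dimension and with any number of gauge fields. If momentum is conserved, we show that the Drude weight exceeds $\KMS$ by a positive semidefinite matrix whose rank is the number of spontaneously broken $U(1)$ symmetries. We then break translations with axions of arbitrary strength and bound the leading purely imaginary quasinormal mode from both sides. In Einstein-Maxwell and R-charged backgrounds the null energy condition implies $\sdc\le\sigma_H+\KMS\tau$ whenever $\tau>1/2\pi T$, where $\sigma_H$ is the horizon conductivity. This is the reverse of an inequality proposed earlier, and in three boundary dimensions it holds in the whole phase diagram. The proposed inequality becomes true if $\tau$ is reduced by an explicit microscopic time. In the four-dimensional charged axion black brane, $\tau$ exceeds its Drude value by less than $2/\pi T$ for every temperature, density and axion strength. Finally we obtain the first correction to the Drude value for arbitrary couplings, and show that $\sdc\ge\KMS\tau$ can fail even for arbitrarily weak momentum dissipation.
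\end{abstract}
\maketitle

\section{Introduction}
A current that overlaps with a conserved quantity cannot decay completely. The conductivity then contains a term $\pi K\delta(\omega)$, and the Mazur-Suzuki (MS) inequality \cite{MS,Zotos} bounds the Drude weight $K$ by static susceptibilities. In a relativistic fluid with charge densities $\rho=(\rho_I)$, momentum conservation gives
\begin{equation}\label{KMS}
K\ge\KMS=\frac{\rho\rho^T}{w},\qquad w=\epsilon+P=sT+\mu\cdot\rho .
\end{equation}
If translations are weakly broken, the delta function acquires a width $1/\tau$ and one expects $\sdc\approx\KMS\tau$. It is natural to ask when eq.~(\ref{KMS}) is an equality, and whether the estimate for $\sdc$ can be promoted to an inequality.

Garc\'ia-Garc\'ia and Romero-Berm\'udez \cite{GR} raised both questions in holography. Building on the universal Drude weight of Refs.~\cite{Jain,DGH}, they found saturation in Einstein-Maxwell and R-charged backgrounds and proposed an expression for several gauge fields. They observed numerically that saturation is lost in a superfluid. In axion models they defined $\tau$ by the leading purely imaginary quasinormal mode, and confirmed the Drude estimate for weak breaking. They also suggested the lower bounds $\sdc\ge\KMS\tau$ and $\sdc\ge\sigma_H+\KMS\tau$, with $\sigma_H$ the Maxwell coupling at the horizon.

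The two sides of these inequalities are not equally well understood. The DC conductivity is known for any axion strength $\alpha$ \cite{AW,Gouteraux}. The scattering time is known at leading order in $\alpha$ \cite{DG1} and, for the simplest model, at the next order \cite{DG2,Blake}. That correction has since been incorporated into hydrodynamics \cite{GS}. At finite $\alpha$ there are numerical results, an exactly solvable neutral point \cite{DG1} and an expansion in the inverse dimension \cite{AGW}. We know of no earlier inequality between $\tau$ and $\sdc$ that holds at finite $\alpha$. In superfluids with one charge, the Drude weight is given by two-fluid hydrodynamics in terms of the normal density \cite{HY,GM}, and the stiffness has recently been bounded in the probe limit \cite{YS}.

Here we address both questions with full backreaction and without expanding in $\alpha$. We first prove that the rank of $K-\KMS$ is the number of broken $U(1)$ symmetries. Our main result, for normal phases with minimally coupled axions, is
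\begin{equation}\label{main}
\KMS\,(\tau-\tau_*)\;\le\;\sdc-\sigma_H\;\le\;\KMS\,\tau .
\end{equation}
The left inequality holds for every dilaton potential and gauge coupling. The time $\tau_*$ is an explicit integral over the background that stays finite as $\alpha\to0$. The right inequality holds for $\tau>1/2\pi T$ under one condition on the gauge field profile, eq.~(\ref{C}), which Einstein-Maxwell and R-charged black branes satisfy. It is strict along $\rho$, so the second bound suggested in Ref.~\cite{GR} is reversed.

For the charged axion black brane in four bulk dimensions, with horizon at $r_h\le3/4\pi T$, we obtain
\begin{equation}\label{d3}
\max\Big(\tau_0,\frac1{2\pi T}\Big)<\tau<\tau_0+\frac1{2\pi T}+2r_h,\qquad \tau_0=\frac{4\pi w}{\alpha^2s},
\end{equation}
for all $\alpha\ne0$, $\mu\ne0$ and $T>0$.

In section two we introduce the models and write the current fluctuations in terms of a positive energy. Section three treats the saturation of the MS bound. We prove eq.~(\ref{main}) in section four and sharpen it for the Einstein-Maxwell theory in section five. Section six deals with weak momentum dissipation for general couplings.

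\section{Holographic models and the energy of current fluctuations}
We work in $d=n+1\ge3$ boundary dimensions, set $16\pi G$ and the $AdS$ radius to one, and take
\begin{equation}\label{action}
{\cal L}=R-\tfrac12{\cal G}_{ab}\,\partial\phi^a\partial\phi^b-V-\tfrac14Z_{IJ}F^IF^J-\tfrac12W_{IJ}A^IA^J-\tfrac12Y\sum_{i=1}^n(\partial\psi_i)^2 .
\end{equation}
The couplings are functions of the scalars $\phi^a$, with ${\cal G},Z,Y>0$ and $W\ge0$. The mass matrix $W$ describes charged condensates in unitary gauge. The backgrounds are
\begin{equation}
ds^2=\frac1{\zeta(r)^2}\Big(-f dt^2+\frac{dr^2}f+d\vec x^{\,2}\Big),\qquad A^I=A^I(r)\,dt,\qquad \psi_i=\alpha x_i .
\end{equation}
There is a regular horizon at $r=r_h$, where $A=0$, with temperature $T>0$ and entropy density $s=4\pi\zeta_H^{-n}$. At the boundary $r=0$ we have $f=1$, $A=\mu$ and $\zeta/r=1$. We assume that $\zeta/r$, $Z$ and $Y$ approach their limits with power-law corrections. We also assume $W=O(r^{2\Delta})$ with $2\Delta>n-1$, as for a condensate above the unitarity bound.

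Dots denote $d/dr$. Primes denote $d/dz$, where $z=\int_0^rdr/f$, and integrals over $z$ run from $0$ to $\infty$ unless stated otherwise. Background functions reach their horizon values as $e^{-4\pi Tz}$. We define
\begin{equation}
N=\zeta^{2-n}Z,\quad M=f\zeta^{-n}W,\quad y=\alpha^2Y\zeta^{-n},\quad u=f\zeta^n,\quad \varrho=-N\dot A,\quad q=-f'/u .
\end{equation}
Then $\varrho(0)=\rho$ and $q_H=sT$. The Maxwell equation and the $R^t_t-R^x_x$ and $R^t_t-R^r_r$ Einstein equations read
\begin{equation}\label{bg}
f\varrho'=-MA,\qquad (q-\varrho\cdot A)'=-yf,\qquad n\frac{\ddot\zeta}\zeta=\tfrac12{\cal G}_{ab}\dot\phi^a\dot\phi^b+\frac{A\cdot WA}{2f^2}\ge0 .
\end{equation}
The last inequality is the null energy condition. It implies $\dot\zeta\ge1$.

To perturb the current along $x=x_1$ we replace $dx$ by $dx+h$ in the metric, with $h=h_tdt+h_zdz$. We also add $a^I(dx+h)$ to $A^I$ and $\alpha\chi$ to $\psi_1$. These fields depend on $t$ and $z$ only, and decouple from the others by rotational symmetry. With ${\cal F}=h_t'-\partial_th_z$, Kaluza-Klein reduction on $x$ gives the quadratic Lagrangian
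\begin{equation}
2L=\partial_ta\cdot N\partial_ta-a'\cdot Na'-a\cdot Ma+\frac{{\cal F}^2}u-2{\cal F}\varrho\cdot a+y(h_t-\partial_t\chi)^2-y(h_z-\chi')^2 .
\end{equation}
In terms of $\Pi=\varrho\cdot a-{\cal F}/u$, the equations for $h$ are
\begin{equation}\label{heq}
\Pi'=-y(h_t-\partial_t\chi),\qquad \partial_t\Pi=-y(h_z-\chi').
\end{equation}
We use them to eliminate $h$ from ${\cal F}$. For $\Phi=(a,\Pi)\propto e^{-i\omega t}$ the result, together with the Maxwell equation, is
\begin{equation}\label{eom}
(\NN\Phi')'+\omega^2\NN\Phi=\VV\Phi,\qquad \NN={\rm diag}(N,1/y),\qquad \Phi\cdot\VV\Phi=a\cdot Ma+u(\Pi-\varrho\cdot a)^2 .
\end{equation}
The gauge invariant sources are the boundary values of $a$ and $\Pi'/y$. Static solutions are stationary points of the non-negative energy
\begin{equation}
E[\Phi]=\int dz\,\big(\Phi'\cdot\NN\Phi'+\Phi\cdot\VV\Phi\big).
\end{equation}
One of them, generated by a boost, is known in every background:
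\begin{equation}\label{boost}
\Phi_0=(-A,\;q-\varrho\cdot A),\qquad \NN\Phi_0'=(f\varrho,-f),\qquad \VV\Phi_0=(-MA-uq\varrho,\;uq).
\end{equation}
Indeed, $(\NN\Phi_0')'=\VV\Phi_0$ follows from eq.~(\ref{bg}).

\section{Saturation of the MS bound in theories with multiple gauge fields}
In this section $\alpha=0$. We show that for any vector $e$ in charge space
\begin{equation}\label{excess}
e\cdot(K-\KMS)e=\min_{b(0)=v}\int dz\,\Big[b'\cdot Nb'+b\cdot Mb+u\,(\rho\cdot v-\varrho\cdot b)^2\Big],\qquad v=e-\frac{\rho\cdot e}w\,\mu .
\end{equation}

By eq.~(\ref{heq}), $\Pi$ is now a constant, which vanishes if $\omega\neq0$, and the term $\Pi'^2/y$ is absent from $E$. There is no static zero mode, because $E>0$ for non-zero $a$ with $a(0)=0$. As $\omega\to0$, the ingoing solution with $a(0)=e$ therefore tends to the static solution with $Na'\to0$ at the horizon. Counterterms carry powers of $\omega$ and do not affect the pole $\sigma\simeq iK/\omega$. Integrating by parts,
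\begin{equation}
e\cdot Ke=-e\cdot Na'\big|_{z=0}=\min_{a(0)=e}E[(a,0)] .
\end{equation}

Let $E(\cdot,\cdot)$ be the bilinear form associated with $E$. For any $\Phi=(a,\Pi)$ with constant $\Pi$, eq.~(\ref{boost}) gives
\begin{equation}\label{pair}
E(\Phi_0,\Phi)=-\int dz\,\big[f(\Pi-\varrho\cdot a)\big]'=\Pi-\rho\cdot a(0).
\end{equation}
Since $\Phi_0=(-A,sT)$, we have $E[\Phi_0]=w$. With $c=\rho\cdot e/w$ it follows that
\begin{equation}
E[(a,0)]=\frac{(\rho\cdot e)^2}w+E[(a-cA,\;c\,sT)] .
\end{equation}
Setting $b=a-cA$ and using $c\,sT=\rho\cdot v$ proves eq.~(\ref{excess}). The MS bound is thus the Cauchy-Schwarz inequality for the bulk energy.

The minimum in eq.~(\ref{excess}) vanishes only if $b=v$ is constant and $Wv=0$ at every radius, that is, only if $v$ is an unbroken generator. Conversely, for such a $v$ eq.~(\ref{bg}) gives $\varrho\cdot v=\rho\cdot v$, so all three terms vanish. The map $e\mapsto v$ has determinant $sT/w>0$. Hence
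\begin{equation}\label{rank}
{\rm rank}\,(K-\KMS)=\text{number of spontaneously broken $U(1)$ generators}.
\end{equation}
In particular the bound is saturated if and only if there is no condensate. In that case $K_{IJ}=\rho_I\rho_J/w$ for any couplings, as hydrodynamics predicts. This is the multicharge formula proposed in Ref.~\cite{GR}, without its alternating signs.

For a single charge with $\mu>0$ there is also an upper bound. The equations for $A$ and for the minimizer $a$, with $a(0)=1$, have non-negative potentials. Their horizon conditions then make $A$, $\varrho$ and $a$ positive. Multiplying the equation for $a$ by $A$ and integrating gives $\mu K=\int dz\,(NA'a'+MAa+u\varrho^2Aa)$. Comparing with eq.~(\ref{pair}), we find
\begin{equation}
\rho-\mu K=sT\int dz\,u\varrho a>0 .
\end{equation}
Every superfluid in this class therefore obeys $\KMS<K<\rho/\mu$. In the two-fluid expression $K=\rho_n^2/(sT+\mu\rho_n)+(\rho-\rho_n)/\mu$ \cite{HY,GM}, this is equivalent to $0<\rho_n<\rho$. Weak momentum dissipation broadens only the first term of that expression \cite{GM}, so the resulting Drude peak has weight strictly smaller than $\KMS$.

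\section{Momentum dissipation of arbitrary strength and bounds on the scattering time}
From now on $\alpha\ne0$ and $W=0$, so that $\varrho=\rho$. We evaluate $w=sT+\mu\cdot\rho$ and $\KMS$ in the state with axions. Let
\begin{equation}
\kappa=\mu-A,\qquad \theta=\rho\cdot\kappa,\qquad p=w+\int_z^\infty yf\,dz .
\end{equation}
Then $\theta'=f\rho\cdot N^{-1}\rho\ge0$, so $\theta$ grows from $0$ to $\mu\cdot\rho$, and eq.~(\ref{bg}) gives $q=p-\theta$. The constants $(e,\rho\cdot e)$ are static solutions, and hence so is
\begin{equation}
\Phi_1=\Phi_0+(\mu,\rho\cdot\mu)=(\kappa,p).
\end{equation}
The response to an electric field $e$ tends to $(e,\rho\cdot e)$ as $\omega\to0$. Its absorption at the horizon, $\Phi\cdot\NN_H\Phi$, gives the known result \cite{AW,Gouteraux}
\begin{equation}\label{dc}
\sdc=\sigma_H+\KMS\tau_0,\qquad \sigma_H=N_H,\qquad \tau_0=\frac w{y_H}=\frac{4\pi w}{\alpha^2Y_Hs}.
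\end{equation}

A purely imaginary quasinormal mode, $\omega=-i\Gamma$, is a solution of eq.~(\ref{eom}) with no sources for which
\begin{equation}
\Psi=e^{-\Gamma z}\Phi=(\hat a,\hat\Pi)
\end{equation}
is smooth in $r$ at the horizon. As in Ref.~\cite{GR}, $1/\tau$ is the smallest such $\Gamma$. We prove the following three statements.
\begin{enumerate}
\item[(a)] If $\dot y\le0$, in particular if $Y$ is constant, then $\tau\le\tau_0+\tau_*$, with $\tau_*$ given in eq.~(\ref{taustar}).
\item[(b)] Suppose that $Y$ is constant, that $\tau_0>1/2\pi T$, and that
\begin{equation}\label{C}
\zeta^{2-2n}\,(\mu-A)\cdot Z(\mu-A)\quad\text{nowhere exceeds its horizon value}.
\end{equation}
Then a purely imaginary mode exists and $\tau>\tau_0$.
\item[(c)] Suppose that $Y$ is constant, $d=3$, $\rho\neq0$, and $\det Z$ has non-negative $r$ derivative at the horizon. Then a purely imaginary mode exists and $\tau>1/2\pi T$.
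\end{enumerate}
By eq.~(\ref{dc}), statement (a) is the left inequality in eq.~(\ref{main}). Statement (b) gives the right one whenever $\tau>1/2\pi T$, since $\tau>\tau_0$ is automatic if $\tau_0\le1/2\pi T$. Statement (c) removes that restriction.

\subsection{A criterion for purely imaginary quasinormal modes}
In terms of $\Psi$, eq.~(\ref{eom}) becomes
\begin{equation}\label{psi}
(e^{2\Gamma z}\NN\Psi')'=e^{2\Gamma z}(\VV-\Gamma\NN')\Psi .
\end{equation}
The use of ingoing variables in an energy identity goes back to Ref.~\cite{HH}. Eq.~(\ref{psi}) is the Euler-Lagrange equation of $Q_\Gamma=E_\Gamma-\Gamma B_\Gamma$, where
\begin{equation}
E_\Gamma[\Psi]=\int dz\,e^{2\Gamma z}\big(\Psi'\cdot\NN\Psi'+\Psi\cdot\VV\Psi\big),\qquad B_\Gamma[\Psi]=\int dz\,e^{2\Gamma z}\,\Psi\cdot\NN'\Psi .
\end{equation}
We consider functions with $\hat a(0)=0$ and finite $E_\Gamma$. For $0<\Gamma<2\pi T$ we claim:
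\begin{enumerate}
\item[(i)] a mode with rate $\Gamma$ has $Q_\Gamma[\Psi]=0$;
\item[(ii)] if $Q_\Gamma$ takes a negative value, there is a mode with rate in $(0,\Gamma)$.
\end{enumerate}
Claim (i) follows by integrating by parts. The horizon term is $O(e^{(2\Gamma-4\pi T)z})$, and the boundary term vanishes because there are no sources.

For (ii) we need pointwise bounds on $\Psi$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{abound}
\hat a(z)\cdot\Big(\int_0^zN^{-1}\Big)^{-1}\hat a(z)\le E[\Psi].
\end{equation}
To bound $\hat\Pi$, put $\lambda=w-\theta$, so that $0<\lambda\le q$, and define
\begin{equation}
\tilde f(z)=c\int_z^\infty u\lambda\,dz,\qquad c^{-1}=\int dz\,u\lambda=1-\int dz\,u\,(p-w).
\end{equation}
Here we used $\int uq\,dz=1$. We have $c\ge1$, $\tilde f\le cf$, and $1-\tilde f=O(z^{n+1})$ near the boundary.

Let $\Theta$ be the indicator function of $z<z_0$. The function $(\tilde f-\Theta)\hat\Pi-\tilde f\rho\cdot\hat a$ vanishes at both ends and jumps by $\hat\Pi(z_0)$ at $z_0$. Therefore
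\begin{equation}
\hat\Pi(z_0)=\int dz\,\Big[c\,u\lambda\,(\hat\Pi-\rho\cdot\hat a)+\tilde f\rho\cdot\hat a'-(\tilde f-\Theta)\hat\Pi'\Big].
\end{equation}
We apply the Cauchy-Schwarz inequality again and use $c^2u\lambda^2+\tilde f^2\rho\cdot N^{-1}\rho\le-c(\tilde f\lambda)'$. This yields
\begin{equation}\label{Pbound}
\hat\Pi(z_0)^2\le G(z_0)\,E[\Psi],\qquad G(z_0)=cw+\int_0^{z_0}y(1-\tilde f)^2dz+\int_{z_0}^\infty y\tilde f^2dz .
\end{equation}

The function $G$ is $O(z^{1-n})$ at the boundary and $O(z)$ at the horizon, while $\NN'=O(e^{-4\pi Tz})$. Thus $E_\Gamma\ge E$ is a squared Hilbert norm that controls point values. Moreover, the integrand of $B_\Gamma$ is bounded by $E[\Psi]$ times an integrable function, uniformly for $\Gamma$ below any fixed number smaller than $2\pi T$.

Let ${\cal S}$ be the set of $\Gamma\in(0,2\pi T)$ for which $Q_\Gamma$ takes a negative value, and let $\Gamma_c=\inf{\cal S}$. The bounds above give $\Gamma_c>0$. The set ${\cal S}$ is open. Indeed, making $\Psi$ constant beyond a large value of $z$ changes $Q_\Gamma[\Psi]$ arbitrarily little, and for such functions $Q_\Gamma[\Psi]$ is continuous in $\Gamma$. Hence $\Gamma_c\notin{\cal S}$, and $Q_{\Gamma_c}\ge0$.

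Now take $\Gamma_j\downarrow\Gamma_c$ and $\Psi_j$ with $E_{\Gamma_j}[\Psi_j]=1<\Gamma_jB_{\Gamma_j}[\Psi_j]$. A subsequence converges weakly with respect to $E_{\Gamma_c}$, and so pointwise, to some $\Psi$ with $E_{\Gamma_c}[\Psi]\le1$. Dominated convergence gives $\Gamma_cB_{\Gamma_c}[\Psi]\ge1$. Therefore $\Psi$ is a non-zero minimizer of $Q_{\Gamma_c}$.

It solves eq.~(\ref{psi}) with the natural boundary conditions $\hat\Pi'/y\to0$ at $z=0$ and $e^{2\Gamma_cz}\NN\Psi'\to0$ at the horizon. The first says that there is no source, since $\hat\Pi/y\to0$. The second excludes the outgoing behavior $\Psi\sim e^{-2\Gamma_cz}$. So $\Psi$ is a quasinormal mode, which proves (ii).

\subsection{Upper bound on the scattering time}
The argument for (a) is of the type used by Bargmann for bound states \cite{Bargmann}. Let $\nu(z)$ be the largest eigenvalue of $N'(z)\int_0^zN^{-1}$, or zero if that eigenvalue is negative. We define
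\begin{equation}\label{taustar}
\tau_*=\int dz\,e^{2\pi Tz}\Big[\Big(\frac1y\Big)'\Big(\frac{y_H}{\pi T}+G-w\Big)+\nu\Big].
\end{equation}
Both $y$ and $G-w$ are $O(\alpha^2)$, so $\tau_*$ stays finite as $\alpha\to0$. Since $\int(1/y)'dz=1/y_H$, we have $\tau_*\ge1/\pi T$. It is therefore enough to treat $\tau>\max(\tau_0,1/\pi T)$.

Claim (i) gives $\tau E\le\tau E_\Gamma=B_\Gamma$ for $\Gamma=1/\tau$. By eqs.~(\ref{abound}) and (\ref{Pbound}),
\begin{equation}
\tau\le\int dz\,e^{2z/\tau}\big[(1/y)'G+\nu\big].
\end{equation}
Convexity of the exponential gives $e^{2z/\tau}\le1+e^{2\pi Tz}/(\pi T\tau)$, and $w/\tau\le y_H$. Hence $we^{2z/\tau}\le w+y_He^{2\pi Tz}/\pi T$. In the remaining terms we use $e^{2z/\tau}\le e^{2\pi Tz}$. The result is $\tau\le\tau_0+\tau_*$.

\subsection{Lower bound from the null energy condition}
We turn to (b). We absorb $Y$ into $\alpha$ and set $\Gamma=1/\tau_0<2\pi T$. The first step is to show that
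\begin{equation}\label{nec}
y^2(1-f)>\Gamma^2p^2,\qquad 0<r<r_h .
\end{equation}
This does not use eq.~(\ref{C}).

The function $D=\alpha^4(1-f)-\Gamma^2\zeta^{2n}p^2$ vanishes at $r=0$ and at $r=r_h$. From $\dot f=-\zeta^nq$ and $\dot p=-\alpha^2\zeta^{-n}$ we get
\begin{equation}\label{Ddot}
\dot D=\zeta^np\,\Big[\alpha^4\frac qp-\frac{2\Gamma^2\alpha^2}{n-1}-2\Gamma^2X\Big],\qquad X=n\zeta^{n-1}\dot\zeta p-\frac{n\alpha^2}{n-1}.
\end{equation}
The null energy condition enters through
\begin{equation}
\frac d{dr}\big(\zeta^{1-n}X\big)=n\,\ddot\zeta\,p\ge0 .
\end{equation}
It follows that once $X$ is positive, it is strictly increasing.

The ratio $q/p=1-\theta/p$ is non-increasing. Its horizon value gives $\alpha^4q/p\ge\alpha^4sT/w=4\pi T\Gamma\alpha^2>2\Gamma^2\alpha^2$. The bracket in eq.~(\ref{Ddot}) is therefore positive while $X\le0$, and strictly decreasing afterwards. So $D$ first increases and then decreases. Since it vanishes at both ends, it is positive in between, which is eq.~(\ref{nec}).

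The second step is to construct a trial function. We take
\begin{equation}
\Psi=e^{-\Gamma z}g\,\Phi_1,\qquad g'/g=\gamma\equiv y/p .
\end{equation}
At the horizon $\gamma=\Gamma+O(e^{-4\pi Tz})$, so $\Psi$ is regular there. Near the boundary $(gp)'/gp=\gamma(1-f)=O(z)$. Thus $gp$ has a finite limit, $g=O(z^{n-1})$, and $\Psi$ is admissible.

Let ${\cal P}=\Phi_1\cdot\NN\Phi_1={\cal A}+p^2/y$, with ${\cal A}=\kappa\cdot N\kappa$. Since $\Phi_1$ is a static solution and $\Phi_1\cdot\NN\Phi_1'=-fq$, the integrand of $Q_\Gamma[\Psi]$ is
\begin{equation}
J=g^2(\gamma^2+\Gamma^2){\cal P}-\big[g^2(fq+\Gamma{\cal P})\big]' .
\end{equation}
For the term $p^2/y$ in ${\cal P}$ we use the identity
\begin{equation}
g^2(\gamma^2+\Gamma^2)\frac{p^2}y=(g^2p)'-\frac{g^2}y\big[y^2(1-f)-\Gamma^2p^2\big].
\end{equation}
For the term ${\cal A}$, eq.~(\ref{nec}) gives $\gamma>\Gamma$. Eq.~(\ref{C}) says that $y{\cal A}\le y_H{\cal A}_H$, and so $\gamma{\cal A}\le\Gamma{\cal A}_H$ because $p\ge w$. Hence
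\begin{equation}
g^2(\gamma^2+\Gamma^2){\cal A}\le\gamma{\cal A}\,(g^2)'\le\Gamma{\cal A}_H\,(g^2)' .
\end{equation}
Adding the two contributions and using eq.~(\ref{nec}),
\begin{equation}
J<\big[g^2\,(p+\Gamma{\cal A}_H-fq-\Gamma{\cal P})\big]' .
\end{equation}
The expression in square brackets vanishes at $z=0$. At the horizon the factor in parentheses tends to $w-\Gamma w^2/y_H=0$ as $e^{-4\pi Tz}$, which dominates $g^2\sim e^{2\Gamma z}$. Therefore $Q_\Gamma[\Psi]<0$, and (ii) proves (b).

For (c), note that $N=Z$ if $d=3$. Consider the symmetric matrix $\Sigma=\frac d{dr}(Z+\rho\rho^T/y)$ at the horizon. We have
\begin{equation}
{\rm tr}\,Z^{-1}\Sigma=\frac d{dr}\ln\det Z+\frac{2\zeta\dot\zeta}{\alpha^2}\,\rho\cdot Z^{-1}\rho>0,
\end{equation}
so $e\cdot\Sigma e>0$ for some $e$. Choose $\Psi$ equal to $(e,\rho\cdot e)$ at large $z$ and to zero near the boundary. Then $E_\Gamma$ stays bounded while $B_\Gamma\to+\infty$ as $\Gamma\uparrow2\pi T$, and (ii) proves (c).

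\subsection{Einstein-Maxwell and R-charged backgrounds}
In the Einstein-Maxwell-axion theory $\zeta=r$, $Z=1$ and $\mu-A=\mu(r/r_h)^{n-1}$. The quantity in eq.~(\ref{C}) is constant in every dimension.

The same is true for R-charged black branes. Axions with $Y=1$ enter the background equations exactly as a horizon curvature $-\alpha^2/2(n-1)$ \cite{BCC,AW}. The solutions with three charges in $d=4$ and four charges in $d=3$, given for any curvature in Ref.~\cite{Cvetic}, therefore carry over. In their radial coordinate $R$, with $H_I=1+Q_I/R^{n-1}$, they have diagonal $Z$ and
\begin{equation}
\zeta^{2-2n}Z_{II}=R^{2n-2}H_I^2,\qquad \mu^I-A^I\propto\frac1{R^{n-1}H_I}.
\end{equation}
Each charge again contributes a constant to eq.~(\ref{C}).

In $d=3$ both families have $\det Z=1$, so (c) also applies. For these black branes, which include the Gubser-Rocha solution \cite{GubserRocha}, eq.~(\ref{main}) holds at every temperature, non-zero density and axion strength.

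\section{Explicit bounds in the Einstein-Maxwell-axion theory}
In the Einstein-Maxwell-axion theory with $\mu\ne0$, the time $\tau_*$ can be replaced by an elementary expression. We show that, for all $\alpha$, $T$ and $d$,
\begin{equation}\label{RN}
\tau<\tau_0+\frac1{2\pi T}+\frac{d-1}{d-2}\,r_h .
\end{equation}
Together with (b) and (c), this gives eq.~(\ref{d3}).

We set $r_h=1$ and write $\xi=4\pi T$, $\beta=\alpha^2/(n-1)$ and $m=(n-1)/(n+1)$. Then $\rho=(n-1)\mu$, $w=\xi+\mu\rho$ and $q=w+\beta(r^{1-n}-1)-\mu\rho\,r^{n-1}$. Integrating $\dot f=-r^nq$ gives
\begin{equation}\label{fRN}
(n+1)f=\xi L+\frac{n-1}2\beta\,(L-r\ell)+\frac{n-1}{2n}\mu\rho\,(L-r^n\ell),\qquad L=1-r^{n+1},\quad \ell=\frac{r-r^n}m .
\end{equation}
The condition $f(0)=1$ implies $\xi\le d$, and can be written as
\begin{equation}\label{norm}
2n=(1+m)w-\mu\rho+nm\beta .
\end{equation}
Comparing averages of powers of $r$, we have $\ell\le L\le\frac{n+1}n(1-r^n)\le(n+1)(1-r)$. Eq.~(\ref{fRN}) then gives
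\begin{equation}\label{flow}
(n+1)f\ge\xi\ell+\tfrac12m(\beta+\mu\rho)\ell^2 .
\end{equation}

The fluctuations decouple, as found for $d=3$ in Ref.~\cite{DG2}. Substituting $a=kr^{n-1}\Pi/\rho$ reduces both components of eq.~(\ref{eom}) to
\begin{equation}\label{master}
(r^n\Pi')'=r^n(fU+\Gamma^2)\Pi,\qquad U=\alpha^2(1-kr^{n-1}),
\end{equation}
provided that
\begin{equation}\label{kroot}
wk=\mu\rho+\beta k(1-k),\qquad\text{or equivalently}\qquad \xi k=(1-k)(\mu\rho+\beta k).
\end{equation}
One root is negative and the other lies in $(0,1)$. Every solution is a sum of solutions from the two sectors. In a quasinormal mode $\Pi$ and $r^{1-n}a$ are bounded at $r=0$, so each of the two summands is bounded and ingoing. The negative root has the larger $U$. It is therefore enough to verify the inequality below for $k\in(0,1)$.

We use a deformation of the potential as in Ref.~\cite{IK}. For any $S(r)$,
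\begin{equation}
\big[r^n\Pi(\Pi'-S\Pi)\big]'=r^n(\Pi'-S\Pi)^2+r^n\Big[f\Big(U-\dot S-\frac{nS}r\Big)+\Gamma^2-S^2\Big]\Pi^2 .
\end{equation}
If $S$ is smooth, $S(1)=\Gamma$ and $\Gamma<2\pi T$, the left side integrates to zero for a quasinormal mode. There is then no mode if the last bracket is positive. We choose
\begin{equation}
S=\Gamma r+B\ell,\qquad B=\frac{m\alpha^2k}{2n},\qquad \Gamma_1=\frac{\alpha^2}{2n}(1+m-k),
\end{equation}
for which $U-\dot S-nS/r=(n+1)\delta$, with $\delta=\Gamma_1-\Gamma$.

Suppose that $1/\Gamma\ge1/\Gamma_1+2/\xi$. Then $\Gamma<2\pi T$, $\delta\xi\ge2\Gamma\Gamma_1$ and $\delta\ge2\Gamma_1^2/(\xi+2\Gamma_1)$. For $r<1$ we have $S^2-\Gamma^2<2\Gamma B\ell+B^2\ell^2$. By eq.~(\ref{flow}), the bracket is positive if
\begin{equation}
2\Gamma B\le\delta\xi\qquad\text{and}\qquad 2B^2\le\delta\,m(\beta+\mu\rho).
\end{equation}
Put $x=B/\Gamma_1=mk/(1+m-k)$, so that $x\le k<1$. The first condition follows at once. For the second we use eq.~(\ref{kroot}) and $2B\le m\beta k$:
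\begin{equation}
\frac{2B^2}\delta\le x^2(\xi+2\Gamma_1)\le x(k\xi+2B)\le x(1-k+m)(\mu\rho+\beta k)=mk(\mu\rho+\beta k)\le m(\mu\rho+\beta).
\end{equation}
Hence $\tau<1/\Gamma_1+1/2\pi T$.

Finally, eqs.~(\ref{norm}) and (\ref{kroot}) give
\begin{equation}
(w+n\beta)(1+m-k)-2n=\beta(1-k)(n-k)\ge0 .
\end{equation}
This says that $1/\Gamma_1\le\tau_0+n/(n-1)$, which completes the proof of eq.~(\ref{RN}).

For $d=3$, eq.~(\ref{d3}) implies $0<\tau-\tau_0<2/\pi T$. It also implies $2\pi T\tau\to1$ as $T\to0$ at fixed $\alpha$ and $\mu$, so the coefficient of the thermal term in eq.~(\ref{RN}) cannot be reduced.

\section{Weak momentum dissipation revisited}
We now allow arbitrary $Y$ and $Z$. For a family of backgrounds that depends smoothly on $\alpha^2$, we show that
\begin{equation}\label{weak}
\lim_{\alpha\to0}(\tau-\tau_0)=\frac{\mu\cdot\sigma_H\mu}w+\int dz\,\Big[(1-f)\frac y{y_H}-\frac{y_H}y\Big].
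\end{equation}
This extends the next-to-leading results of Refs.~\cite{DG2,Blake} to general couplings.

We write eq.~(\ref{psi}) as a first order system for $\hat a$, $N\hat a'$, $\hat\Pi$ and $\eta=\hat\Pi'/y$. At fixed $\Gamma/\alpha^2$ its coefficients are regular at $\alpha=0$. At that point $\hat\Pi$ is constant, and we normalize its horizon value to $w$. The regular solution with $\hat a(0)=0$ is then $\hat a=\kappa$, $\eta=-f+\Gamma w(1/y_H-1/y)$. The remaining condition $\eta(0)=0$ has the single, simple root $\Gamma=1/\tau_0$. The leading mode therefore tends to $\Psi=\Phi_1$, with $\eta=1-f-y_H/y$.

To obtain the correction, let ${\cal W}=\Phi_1\cdot\NN\Psi'-\Phi_1'\cdot\NN\Psi$. At any $\alpha$, eq.~(\ref{psi}) gives $({\cal W}+\Gamma\Phi_1\cdot\NN\Psi)'=-\Gamma{\cal W}$. At the boundary ${\cal W}=\hat\Pi(0)=w-\int y\eta\,dz$ and $\Phi_1\cdot\NN\Psi=0$, while ${\cal W}$ vanishes at the horizon. Integrating, we find the exact relation
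\begin{equation}
w(\tau-\tau_0)=\tau\int dz\,y\eta+\mu\cdot N_H\hat a_H+\int dz\,{\cal W}.
\end{equation}
As $\alpha\to0$ we have $\tau y\to wy/y_H$, $\hat a_H\to\mu$ and ${\cal W}\to w(\eta+f)$. This proves eq.~(\ref{weak}). For the neutral black brane the integral equals $(9\ln3-\sqrt3\pi)r_h/18$ in $d=3$ and $\frac12r_h\ln2$ in $d=4$. These are the constants found in Refs.~\cite{DG2,Blake}.

Eq.~(\ref{weak}) shows the role of our hypotheses. If $Y$ is constant, the integrand is non-negative by eq.~(\ref{nec}). At small $\alpha$ and $\mu\ne0$ the inequality $\tau>\tau_0$ then holds for every $Z$, without eq.~(\ref{C}). Some restriction on $Y$ is however necessary. The background at $\alpha=0$ does not depend on $Y$. If the dilaton runs, we can make $Y$ small on an intermediate range of its values, and the integral becomes as negative as we wish.

Eq.~(\ref{weak}) also settles the weaker proposal $\sdc\ge\KMS\tau$. For the Einstein-Maxwell-axion theory with $d=3$ and $r_h=1$, we have $w=3+3\mu^2/4$ at $\alpha=0$, and
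\begin{equation}
\lim_{\alpha\to0}(\sdc-\KMS\tau)=1-\frac{\mu^4}{w^2}-\frac{\mu^2}3\int_0^1\frac{r\,dr}{1+r+r^2-\mu^2r^3/4}.
\end{equation}
Take $\mu^2=8$, for which $4\pi T=1$. The denominator is $1+r(1-r)(1+2r)\le7/4$, so the limit is at most $17/81-16/21<0$.

Ref.~\cite{GR} evaluates $\KMS$ without axions, at the same $T$ and $\rho$. At fixed $T$ and $\rho$ the axions shift $w$ by $-\alpha^2/3$ in this example. That convention adds $8/27$ to the limit, which remains negative. The proposed bound therefore fails, in either convention, at arbitrarily small $\alpha/T$.

\section{Conclusions}
We have shown that in homogeneous, asymptotically $AdS$ Einstein-Maxwell-dilaton theories the MS bound is saturated exactly when no $U(1)$ symmetry is broken. Each broken generator adds one to the rank of the excess Drude weight.

With minimally coupled axions of any strength, $\KMS(\tau-\tau_*)$ is a lower bound on $\sdc-\sigma_H$. In Einstein-Maxwell and R-charged backgrounds, $\KMS\tau$ is an upper bound whenever $\tau>1/2\pi T$, as a consequence of the null energy condition. In three boundary dimensions no restriction on $\tau$ is needed. For the Einstein-Maxwell theory the two bounds fix the scattering time up to an error of order $1/T$.

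Our bounds concern purely imaginary modes in normal phases. We have not treated complex modes, superfluids at finite $\alpha$, or Lifshitz asymptotics, and we do not know how far eq.~(\ref{C}) can be weakened.

\begin{thebibliography}{99}
\bibitem{MS} P.~Mazur, Physica {\bf 43}, 533 (1969); M.~Suzuki, Physica {\bf 51}, 277 (1971).
\bibitem{Zotos} X.~Zotos, F.~Naef and P.~Prelov\v sek, Phys.\ Rev.\ B {\bf 55}, 11029 (1997).
\bibitem{GR} A.~M.~Garc\'ia-Garc\'ia and A.~Romero-Berm\'udez, \emph{Drude weight and Mazur-Suzuki bounds in holography}, arXiv:1512.04401.
\bibitem{Jain} S.~Jain, \emph{Universal thermal and electrical conductivity from holography}, arXiv:1008.2944.
\bibitem{DGH} R.~A.~Davison, B.~Gout\'eraux and S.~A.~Hartnoll, \emph{Incoherent transport in clean quantum critical metals}, arXiv:1507.07137.
\bibitem{AW} T.~Andrade and B.~Withers, \emph{A simple holographic model of momentum relaxation}, arXiv:1311.5157.
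\bibitem{Gouteraux} B.~Gout\'eraux, \emph{Charge transport in holography with momentum dissipation}, arXiv:1401.5436.
\bibitem{DG1} R.~A.~Davison and B.~Gout\'eraux, \emph{Momentum dissipation and effective theories of coherent and incoherent transport}, arXiv:1411.1062.
\bibitem{DG2} R.~A.~Davison and B.~Gout\'eraux, \emph{Dissecting holographic conductivities}, arXiv:1505.05092.
\bibitem{Blake} M.~Blake, \emph{Momentum relaxation from the fluid/gravity correspondence}, arXiv:1505.06992.
\bibitem{GS} B.~Gout\'eraux and A.~Shukla, \emph{Beyond Drude transport in hydrodynamic metals}, arXiv:2309.04033.
\bibitem{AGW} T.~Andrade, S.~A.~Gentle and B.~Withers, \emph{Drude in D major}, arXiv:1512.06263.
\bibitem{HY} C.~P.~Herzog and A.~Yarom, \emph{Sound modes in holographic superfluids}, arXiv:0906.4810.
\bibitem{GM} B.~Gout\'eraux and E.~Mefford, \emph{Normal charge densities in quantum critical superfluids}, arXiv:1912.08849.
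\bibitem{YS} L.~Yin and D.~Sun, \emph{Holographic renormalization and bounds on magnetic response and screening}, arXiv:2612.00932.
\bibitem{HH} G.~T.~Horowitz and V.~E.~Hubeny, \emph{Quasinormal modes of AdS black holes and the approach to thermal equilibrium}, hep-th/9909056.
\bibitem{Bargmann} V.~Bargmann, Proc.\ Natl.\ Acad.\ Sci.\ USA {\bf 38}, 961 (1952).
\bibitem{BCC} Y.~Bardoux, M.~M.~Caldarelli and C.~Charmousis, \emph{Shaping black holes with free fields}, arXiv:1202.4458.
\bibitem{Cvetic} M.~Cveti\v c et al., \emph{Embedding AdS black holes in ten and eleven dimensions}, hep-th/9903214.
\bibitem{GubserRocha} S.~S.~Gubser and F.~D.~Rocha, \emph{Peculiar properties of a charged dilatonic black hole in $AdS_5$}, arXiv:0911.2898.
\bibitem{IK} A.~Ishibashi and H.~Kodama, \emph{Stability of higher-dimensional Schwarzschild black holes}, hep-th/0305185.
\end{thebibliography}
\end{document}
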